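\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cH}{{\cal H}}
\newcommand{\cB}{\bm{\mathcal B}}
\newcommand{\uv}{\hat{\bf v}}
\newcommand{\un}{\hat{\bf n}}
\newcommand{\ut}{\hat{\bf t}}
\newcommand{\up}{\hat{\bf p}}

\begin{document}

\title{Cosmic Superstrings and Magnetogenesis by Radiation Drag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cosmic superstrings have been proposed as the origin of galactic seed
fields, but gravity alone does not produce the vortical flows on which the
proposal rested. We obtain in closed form, to first order in the tension
$G\mu$, the field that arises instead from the drag of the microwave
background on the residual electrons. It has two parts. Between the strings
it obeys a Biot--Savart law whose current is the mass that the strings have
transported. For a scaling network this part meets the strength and coherence
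requirements of the galactic dynamo for all $G\mu\geq10^{-12}$ and all
intercommutation probabilities $P\geq10^{-3}$. Inside the wakes, perturbed
recombination creates a thin layer of field that is $10^4$ times stronger,
about $10^{-16}G\mu$ Gauss in comoving units.
\end{abstract}

\maketitle

\section{Introduction}

Brane inflation can end with the formation of cosmic superstrings
\cite{form}. They are lighter than grand unified strings and reconnect less
readily. Pulsar timing data are well fitted by a network with tension
$G\mu\sim10^{-12}$--$10^{-11}$ and intercommutation probability
$P\sim10^{-3}$--$10^{-1}$ \cite{pta}. It is therefore worth asking what else
such a network would do.

One long-standing suggestion is that strings supply the seed field of the
galactic dynamo, by stirring the plasma as they move \cite{VV,AS,KD}. Davis
and Dimopoulos applied this idea to superstrings \cite{DD}. From vortical
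motions between the strings they estimated a seed of
$10^{-15}P^{-\beta}G\mu$ Gauss, with $\frac12\leq\beta\leq1$, which is
coherent enough if $P^\beta\geq10^{-2}$. Their seed from turbulence in the
wakes is coherent enough only if $G\mu\gtrsim10^{-7}$.

Later work undermined these estimates. Battefeld {\em et al.} argued that the
vortical flow is of order $(G\mu)^2$, and needed $G\mu\gtrsim10^{-8}$ even
with the help of loops \cite{BBWW}. Hollenstein {\em et al.} proved that
defects induce no vorticity in perfect fluids at first order, and identified
anisotropic stress as a possible way out \cite{HCCM}. Horiguchi, Ichiki and
Sugiyama included the photon stress in a numerical study of a model network
of straight segments. They reported a comoving field of
$10^{-18}$--$10^{-17}G\mu$ Gauss \cite{HIS}. To our knowledge this is the
most complete calculation so far. Biermann fields in much earlier wakes have
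been estimated only in order of magnitude \cite{sau}.

Here we solve the first order problem analytically, and go beyond these works
in two ways. First, we find the field on inter-string distances for strings
of any shape and equation of state [Eq.~(\ref{BS})], with no network model.
The resulting spectrum shows that the restrictions on $P$ in \cite{DD} and on
$G\mu$ in \cite{BBWW} can both be dropped. Second, we find a source of field
inside the wakes that is absent from all these calculations
[Eq.~(\ref{Bwake})]. It is linear in $G\mu$ and enhanced by the inverse square
of the sound speed of the gas. Locally it exceeds the amplitude of \cite{HIS}
by one to two orders of magnitude.

Sec.~II collects the properties of the strings. In Sec.~III we derive a
general expression for the field and evaluate it inside the wakes and between
the strings. Sec.~IV contains our conclusions. We set $c=1$ and use Gaussian
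electromagnetic units. The scale factor $a$ is unity today, primes denote
derivatives with respect to conformal time $\eta$, and $\cH=a'/a$. Lengths are
comoving unless stated otherwise.

\section{Cosmic Superstrings}

We consider the whole parameter range of \cite{DD},
\begin{equation}
10^{-12}\leq G\mu<10^{-7},\qquad 10^{-3}\leq P\leq1 ,
\label{range}
\end{equation}
and the same scaling solution. The long strings have energy density
$\mu/\xi^2$, with
\begin{equation}
\xi\equiv aL=P^\beta t,\qquad \tfrac12\leq\beta\leq1 .
\label{xi}
\end{equation}

Take a locally straight segment along $\ut$, moving with velocity $v_s\uv$ and
Lorentz factor $\gamma_s$. It sweeps out the plane $y=0$, where $y$ is measured
along $\un=\ut\times\uv$. In its rest frame it has energy per unit length
$\tilde\mu$, tension $T$, and momentum per unit length $\Pi$ along $\ut$. A
featureless string has $\tilde\mu=T=\mu$ and $\Pi=0$. Wiggles make
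$\tilde\mu>\mu>T$, and a chiral current also makes $\Pi\neq0$.

Two properties of the segment will matter. The first is the velocity with
which matter on each side is kicked towards the plane \cite{VV},
\begin{equation}
u=4\pi G\tilde\mu\gamma_sv_s+\frac{2\pi G(\tilde\mu-T)}{\gamma_sv_s}\,.
\label{u}
\end{equation}
The second is the mass that it transports. Let $\Theta^i=a^4T^{0i}$ be the
comoving momentum density of the strings, and $\zeta=\uv\cdot{\bf r}-v_s\eta$.
A boost from the rest frame gives
$\bm\Theta=(\gamma_s\tilde\mu v_s\uv+\Pi\ut)\,\delta(\zeta)\delta(y)$, so that
\begin{equation}
\int\bm\Theta\,d\eta={\bf M}\,\delta(y),\qquad
{\bf M}=\gamma_s\tilde\mu\,\uv+\frac{\Pi}{v_s}\,\ut .
\label{M}
\end{equation}
We assume throughout that the strings act on the plasma only through gravity.

\section{Magnetogenesis mechanisms}

We judge the fields by the criteria used in \cite{DD}. The seed of an
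efficient dynamo must satisfy \cite{DLT}
\begin{equation}
B_{\rm seed}\geq10^{-30}\,{\rm Gauss},\qquad
\ell_{\rm seed}\gtrsim100\ {\rm pc}.
\label{bounds}
\end{equation}
As in \cite{DD}, a galaxy forms at $z=6$ and contracts by a factor of ten at
constant flux. A comoving field $\cB=a^2{\bf B}$ on a comoving scale $\ell$
then gives
\begin{equation}
B_{\rm seed}=4.9\times10^3\,|\cB|,\qquad \ell_{\rm seed}=\ell/70 .
\label{convert}
\end{equation}

\subsection{The radiation drag mechanism}

We write the metric as
\begin{equation}
ds^2=a^2\left[-(1+2\Psi)d\eta^2-2\bm\sigma\!\cdot\!d{\bf r}\,d\eta
+(1-2\Phi)d{\bf r}^2\right],
\end{equation}
with $\nabla\cdot\bm\sigma=0$. Tensor modes do not affect the vorticity at
first order. Observers normal to the time slices have coordinate velocity
$\bm\sigma$. Let ${\bf w}$ and ${\bf w}_\gamma$ be the divergence-free parts of
the velocity perturbations of the gas and the radiation, as measured by these
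observers.

The radiation also drifts through the gas with a velocity ${\bf V}(\eta)$, left
over from the primordial acoustic oscillations. This drift varies over tens of
Mpc \cite{VH}, so we treat it as uniform and use coordinates that follow the
gas. We work to first order in $G\mu$. Since $V\lesssim10^{-4}$, we keep
${\bf V}$ only where it multiplies a perturbation of the gas density or
ionisation. These are enhanced by the smallness of the sound speed $c_s$.

Compton drag pulls on the electrons, and an electric field holds them to the
ions \cite{harrison,MR}. Force balance gives
$e{\bf E}=\frac43\sigma_T\rho_\gamma({\bf v}_\gamma-{\bf v}_b)-\nabla p_e/n_e$,
and the last term has no curl at first order. Faraday's law becomes
\begin{align}
\cB'&=-b\,\nabla\times({\bf w}_\gamma-{\bf w}),\label{ind}\\
b&\equiv\frac{4\sigma_T\rho_\gamma a^2}{3e}
=7.7\times10^{-28}(1+z)^2\ {\rm Gauss}.\label{b}
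\end{align}
Resistivity and gas viscosity matter only on scales of about a parsec or less.
Friction between electrons and atoms changes $b$ at the percent level. We
neglect all three.

The same drag acts on the gas as a whole, at the rate $\alpha=ebX/(am_p)$,
where $X=m_pn_e/\rho_b$ measures the ionisation. With $\delta_X=\delta X/X$,
the divergence-free part of the Euler equation is
\begin{equation}
(a{\bf w})'+\alpha\,a{\bf w}
=a\alpha\left({\bf w}_\gamma+\delta_X{\bf V}\right)_\perp .
\label{euler}
\end{equation}
For ${\bf V}=0$, Eqs.~(\ref{ind}) and (\ref{euler}) are those solved
numerically in \cite{HIS}. The force $\alpha\delta_X{\bf V}$ is known from
studies of sound waves during recombination \cite{shaviv,VH}. Venumadhav and
Hirata remarked that it drives vorticity, but followed only its compressive
part \cite{VH}.

To integrate the equations we define
\begin{equation}
U(\eta)=a\alpha\int_\eta^\infty\! d\eta_1\,\frac{b(\eta_1)}{a(\eta_1)}\,
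e^{-\int_\eta^{\eta_1}\alpha},\qquad W=b-U .
\label{UW}
\end{equation}
The function $f=U/(a\alpha)$ obeys $\alpha f-f'=b/a$ and vanishes at late
times. Multiplying Eq.~(\ref{euler}) by $f$ and integrating by parts, with no
initial vorticity, gives
\begin{equation}
\int b\,{\bf w}\,d\eta=\int U\,({\bf w}_\gamma+\delta_X{\bf V})_\perp\,d\eta .
\end{equation}
Eq.~(\ref{ind}) then yields the final field,
\begin{equation}
\cB=\nabla\times\int\left(U\delta_X{\bf V}-W{\bf w}_\gamma\right)d\eta .
\label{master}
\end{equation}
The two terms are the two mechanisms studied below. If the radiation is
irrotational and the ionisation uniform, both vanish, in agreement with
\cite{HCCM}.

For constant $X$ and ${\bf V}=0$, Eqs.~(\ref{ind}) and (\ref{euler}) give
Harrison's relation ${\bf B}=-(m_p/eX)\,a^{-1}\nabla\times{\bf w}$
\cite{harrison}, on which \cite{DD} relied. In that case Eq.~(\ref{UW}) gives
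$W=be^{-\tau}$, with $\tau=\int_\eta^\infty\alpha\,d\eta_1$. A field created
while the drag is strong is thus erased along with the vorticity, unless $X$
changes in the meantime.

For numerical estimates we use strings that pass at $z\leq800$, when the drag
is weak. The equations are linear, so earlier strings simply add their own
fields. We take $\Omega_mh^2=0.143$, $\Omega_bh^2=0.022$, $z_{\rm eq}=3400$ and
the standard recombination history \cite{recfast}. At $z=800$ there are
$3.6\times10^{-3}$ free electrons per hydrogen nucleus, and
\begin{equation}
\begin{aligned}
&\cH=4.0\times10^{-3}\,{\rm Mpc}^{-1}, &&\alpha=0.26\,\cH,\\
&b=4.9\times10^{-22}\,{\rm Gauss}, &&c_s=1.3\times10^{-5},\\
&r\equiv-d\ln X/d\ln a\simeq8, &&\tau\simeq0.03 .
\end{aligned}
\label{values}
\end{equation}
We ignore reionisation and dark energy, since $b$ is $10^4$ times smaller by
the time they matter. In Eq.~(\ref{UW}) we have $b/a\propto a^{-3}$ and
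$d\eta=d\ln a/\cH$, and $\cH$ falls at a rate between $a^{-1/2}$ and $a^{-1}$.
Hence
\begin{equation}
\frac25\,e^{-\tau}\frac{\alpha}{\cH}\leq\frac Ub\leq\frac12\,\frac{\alpha}{\cH}\,.
\label{Ubound}
\end{equation}
It follows that $U\geq0.10\,b$ at $z=800$, and that $0.87\,b\leq W\leq b$ for
all $z\leq800$.

\subsection{Magnetic fields inside the string wakes}

For relativistic strings in the range (\ref{range}) we have
$u/c_s\lesssim0.1$. The wake is then a weak sound wave, and linear theory
applies. The compressed gas recombines faster and so feels less drag. The
drift ${\bf V}$ therefore shears the wake against its surroundings, and this
shear generates a field.

On scales $k\lesssim10^5\,{\rm Mpc}^{-1}$ Compton heating keeps the gas
isothermal \cite{VH}. At $z=800$ about $80\%$ of the captures to excited states
end in the ground state, and at $z\leq700$ nearly all do. To this accuracy
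recombination is a local two-body process, with $(1/X)'\propto\rho_b$.
Lyman-$\alpha$ transport \cite{VH} affects only the remaining fraction. A gas
overdensity $\delta$ thus produces
\begin{equation}
\delta_X(\eta)=-X(\eta)\int^\eta(1/X)'\,\delta\;d\eta_1 .
\end{equation}
Inserting this in the first term of Eq.~(\ref{master}) and exchanging the
integrals gives
\begin{equation}
\cB_{\rm w}=-\nabla\times\!\int{\bf Y}\delta\,d\eta,\qquad
{\bf Y}=\Big(\frac1X\Big)'\!\int_\eta^\infty\! UX{\bf V}\,d\eta_1 .
\label{Y}
\end{equation}

We can estimate ${\bf Y}$ for a steady drift. In the matter era
Eq.~(\ref{Ubound}) gives $U\propto Xa^{-9/2}$, so that
$UX\,d\eta\propto X^2a^{-4}\,d\ln a$. Also $(1/X)'=r\cH/X$, and $r$ decreases
with time after $z=800$. Therefore
\begin{equation}
Y\gtrsim\frac{r}{2r+4}\,UV\simeq2\times10^{-23}\,V\ {\rm Gauss}
\label{Yvalue}
\end{equation}
at $z=800$. The kernel decays at the rate
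$\lambda\simeq(r+\frac92)\cH\simeq13\,\cH$, so $\delta$ is needed only for a
time $1/\lambda$ after the string has passed.

The continuity and Euler equations give
\begin{equation}
\delta''+(\cH+\alpha)\delta'-c_s^2\nabla^2\delta
=\nabla^2\Psi-\alpha{\bf V}\!\cdot\!\nabla\delta_X .
\end{equation}
Over a time $1/\lambda$, the friction term and the variation of $c_s$ have
relative size $(\cH+\alpha)/\lambda\simeq0.1$. The last term has relative size
at most $\alpha V/(2c_s\lambda)$, which is $0.05$ for $V=20$ km/s. The gravity
of the gas and the dark matter contributes at order $(\cH/\lambda)^2$.
Dropping these terms leaves a wave equation driven by the potential of the
strings. Its solution is
\begin{equation}
\delta_{\bf k}(\eta)=-\frac{k}{c_s}\int^\eta
\sin[kc_s(\eta-\eta_1)]\,\Psi_{\bf k}(\eta_1)\,d\eta_1 .
\end{equation}
For any configuration of strings we then have
\begin{equation}
\begin{split}
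\cB_{{\rm w},{\bf k}}&=i{\bf k}\times\int{\bf Z}(k,\eta)\,\Psi_{\bf k}(\eta)\,d\eta,\\
{\bf Z}&=\frac{k}{c_s}\int_0^\infty{\bf Y}(\eta+s)\sin(kc_ss)\,ds .
\end{split}
\label{Z}
\end{equation}
For $kc_s\gg\lambda$ the kernel tends to ${\bf Y}/c_s^2$.

A straight string with $v_s\gg c_s$, passing at time $\eta_s$, acts on the gas
as the impulse $\nabla^2\Psi=2u\,\delta(y)\delta(\eta-\eta_s)$. The
overdensity is then $u/c_s$ in the slab $|y|<c_s(\eta-\eta_s)$ and zero
outside it. Eq.~(\ref{Y}) gives the whole profile of the field,
\begin{equation}
\cB_{\rm w}={\rm sgn}(y)\,\frac{u}{c_s^2}\;
\un\times{\bf Y}\!\left(\eta_s+\frac{|y|}{c_s}\right).
\label{Bwake}
\end{equation}
The field lies in the plane of the wake, perpendicular to the drift, and
reverses across that plane.

Let $V_\parallel$ be the component of the drift in the plane. It varies from
place to place. We use $20$ km/s as a reference value, of the order of the
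acoustic flows at this epoch \cite{TH}. For a featureless string at $z=800$,
Eqs.~(\ref{u}) and (\ref{Yvalue}) give next to the plane
\begin{equation}
|\cB_{\rm w}|\simeq10^{-16}\,\gamma_sv_s\,G\mu
\left(\frac{V_\parallel}{20\ {\rm km/s}}\right){\rm Gauss}.
\label{Bwnum}
\end{equation}
For $\gamma_sv_s\sim1$ this corresponds to
$B_{\rm seed}\simeq5\times10^{-13}G\mu$ Gauss.

The layer extends along the whole wake, but its thickness is only
$c_s/\lambda\simeq0.25$ kpc, so $\ell_{\rm seed}$ is a few parsecs. This does
not depend on $G\mu$. At $G\mu=10^{-11}$ it is a few hundred times the
coherence length $10^3G\mu$ Mpc of the turbulent wakes of \cite{DD}. It still
falls short of Eq.~(\ref{bounds}), so for a coherent seed we turn to the second
term of Eq.~(\ref{master}).

\subsection{Magnetic fields on inter-string distances}

A moving string drags inertial frames. The gas follows the dragged frames and
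remains irrotational, but free streaming photons do not follow them. The
resulting Compton force has a curl.

Consider wavenumbers $k$ much larger than $\cH$ and the photon scattering rate
$an_e\sigma_T$. At $z\leq800$ the scattering rate is below
$10^{-3}\,{\rm Mpc}^{-1}$. The momentum constraint is
\begin{equation}
-\nabla^2\bm\sigma=16\pi G\,\bm\Theta_\perp ,
\label{constraint}
\end{equation}
where the momentum of the fluids, of relative size $\cH^2/k^2$, has been
dropped. Photons moving along $\up$ are redshifted by the shear of the normal
observers. Their temperature perturbation $\vartheta$ obeys
\begin{equation}
\vartheta'+\up\cdot\nabla\vartheta=-\up\cdot\nabla(\up\cdot\bm\sigma),
\end{equation}
and ${\bf w}_\gamma=3\langle\up\,\vartheta\rangle$, where the brackets denote
an average over directions. Scattering changes the solution at relative order
$an_e\sigma_T/k$.

The combination $\vartheta+\up\cdot\bm\sigma$ obeys the same streaming equation
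with the source $\up\cdot\bm\sigma'$. Integrating along the rays and using
${\bf k}\cdot\bm\sigma_{\bf k}=0$, we find
\begin{equation}
{\bf w}_{\gamma,{\bf k}}=-\bm\sigma_{\bf k}
+\int^\eta K[k(\eta-\eta_1)]\,\bm\sigma_{\bf k}'(\eta_1)\,d\eta_1 ,
\end{equation}
where
\begin{equation}
K(x)=\frac34\int_{-1}^1(1-q^2)\,e^{-iqx}dq=\frac{3j_1(x)}{x}\,.
\end{equation}
We insert this in Eq.~(\ref{master}), exchange the time integrals and
integrate by parts. The result is
\begin{equation}
\begin{split}
\cB_{\bf k}&=i{\bf k}\times\int W_k\,\bm\sigma_{\bf k}\,d\eta,\\
W_k&=W+\int_0^\infty W'(\eta+s)\,K(ks)\,ds .
\end{split}
\label{Wk}
\end{equation}
No assumption has been made about how fast $\bm\sigma$ varies.

Since $\int_0^\infty|K|\,dx\simeq3$, the second term of $W_k$ is at most about
$3\max|W'|/k$. For $z\leq800$ we have $|W'|\lesssim2\cH b$, so this is a
correction of at most $3\%$ for $k\geq1\,{\rm Mpc}^{-1}$. Setting $W_k=W$ and
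using Eq.~(\ref{constraint}), we obtain
\begin{equation}
\cB({\bf r})=4G\!\int\! d\eta\,W\!\int\! d^3r_1\,
\frac{\bm\Theta({\bf r}_1,\eta)\times({\bf r}-{\bf r}_1)}{|{\bf r}-{\bf r}_1|^3}\,.
\label{BS}
\end{equation}
This is the Biot--Savart law. The current is the mass transported by the
strings, weighted by $W$. It holds for any source, for the Fourier components
specified above.

For a straight segment, Eq.~(\ref{M}) is a current sheet, and
\begin{equation}
\cB=8\pi GW\,{\rm sgn}(y)\,{\bf M}\times\un .
\label{sheet}
\end{equation}
A featureless string thus leaves a field $\pm8\pi G\mu\gamma_sW$ parallel to
itself. At $z=800$ this is $1.1\times10^{-20}\gamma_sG\mu$ Gauss. The field
does not decay with distance from the wake until the curvature of the string
or the variation of $W$ is felt. Similarly, a loop of energy $m$ acts as a line
current. Outside the loop it leaves an azimuthal field $8GmW/(ad)$ at a
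distance $d$ from its path.

Eq.~(\ref{sheet}) can be checked without metric perturbations. Take a
featureless string in flat space, with $b$ constant and $\alpha=0$, so that
$W=b$. Gas at $y>0$ sees the photons that crossed the plane behind the string
blueshifted by $2up_n$ \cite{KS}, where $p_n=\up\cdot\un$ and
$p_v=\up\cdot\uv$. These are the photons with $p_n>0$ and
$\zeta<y(p_v-v_s)/p_n$. The velocity of the radiation relative to the gas is
therefore
\begin{equation}
{\bf s}=6u\left\langle\up\,p_n\,\theta(p_n)\,
\theta\!\left(y\,\frac{p_v-v_s}{p_n}-\zeta\right)\right\rangle .
\end{equation}
Using $\langle p_n^2\theta(p_n)\rangle=\langle p_v^2\theta(p_n)\rangle=\frac16$
and $\langle p_v\theta(p_n)\rangle=0$, we get
$\int\partial_\zeta s_n\,d\zeta=-u$ and $\int\partial_ys_v\,d\zeta=u$. Hence
$\int\nabla\times{\bf s}\,d\eta=-(2u/v_s)\,\ut$. Eq.~(\ref{ind}) then gives
$\cB=8\pi G\mu\gamma_sb\,\ut$, which agrees with Eq.~(\ref{sheet}) in magnitude
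and sign.

We now apply these results to the two kinds of network considered in
\cite{DD}.

\subsubsection{Wiggly strings}

With $\Pi=0$ the field jumps by $J=16\pi GW\gamma_s\tilde\mu$ across every
surface swept by a string. Such jumps fix the spectrum on small scales, by the
argument that gives Porod's law \cite{porod}. A flat patch of area $A$
contributes $(2\pi)^2\delta^2({\bf k}_\parallel)\,AJ^2/k^2$ to
$|\cB_{\bf k}|^2$, and the average of $\delta^2({\bf k}_\parallel)$ over
directions is $1/(2\pi k^2)$. An area $\Sigma$ per unit volume therefore gives
the power spectrum $P_B=2\pi J^2\Sigma/k^4$. We assume, as usual for a
one-scale network, that the surfaces are flat on scales well below $L$.
Interference between different patches is then negligible for $kL\gg1$.

Segments with length $dl$ per unit volume sweep out
$d\Sigma=v_s\,dl\,d\eta$, and $\int\gamma_s\tilde\mu\,dl=\mu/L^2$. The power
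per logarithmic interval, $\Delta_B^2=k^3P_B/2\pi^2$, is thus
\begin{equation}
\Delta_B^2(k)=\frac{256\pi\,(G\mu)^2}{k}\int\frac{\nu\,W^2}{L^2}\,d\eta .
\label{spectrum}
\end{equation}
Here $\nu$ is the energy-weighted average of $\gamma_sv_s\tilde\mu/\mu$. It is
of order unity for relativistic strings. Even the coarse-grained values
$v_s\simeq0.15$ and $\tilde\mu\simeq1.5\mu$ quoted in \cite{BBWW} give
$\nu\simeq0.2$.

The integrand is non-negative, so keeping only $z\leq800$ gives a lower bound.
The wake field cannot cancel this power, because it is odd in ${\bf V}$ and
hence uncorrelated with Eq.~(\ref{BS}). Eq.~(\ref{xi}) implies
$L\leq\frac23P^\beta/\cH$. Also $W\geq0.87\,b$ and
$\cH\geq\cH_m\equiv H_0\sqrt{\Omega_m(1+z)}$. Since
$b^2\cH_m\propto a^{-9/2}$, we obtain
\begin{equation}
\int\frac{W^2}{L^2}\,d\eta\geq
\frac{(0.87)^2}{2}\,P^{-2\beta}\left(b^2\cH_m\right)_{z=800}.
\end{equation}
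With $\cH_m=3.6\times10^{-3}\,{\rm Mpc}^{-1}$ this gives
\begin{equation}
\Delta_B\gtrsim5\times10^{-22}\sqrt\nu\;\frac{G\mu}{P^\beta}
\left(\frac{{\rm Mpc}^{-1}}{k}\right)^{1/2}{\rm Gauss}.
\label{lower}
\end{equation}

We evaluate this at $k=P^{-2\beta/3}\,{\rm Mpc}^{-1}$. At $z=800$ we have
$L\simeq150P^\beta$ Mpc, so $kL\geq15$ and $k/\cH\geq250$ throughout the range
(\ref{range}). The conditions of the derivation are therefore met. With
$\ell=1/k$, Eq.~(\ref{convert}) gives
\begin{equation}
\begin{split}
B_{\rm seed}&\gtrsim2.5\times10^{-18}\sqrt\nu\,P^{-2\beta/3}\,G\mu\ {\rm Gauss},\\
\ell_{\rm seed}&\simeq14\,P^{2\beta/3}\ {\rm kpc}\geq140\ {\rm pc}.
\end{split}
\label{seed}
\end{equation}
The coherence requirement holds for every $P\geq10^{-3}$. The strength
requirement holds if
\begin{equation}
G\mu\gtrsim4\times10^{-13}\,\nu^{-1/2}P^{2\beta/3}.
\end{equation}
For $\nu\geq0.2$ this covers all of Eq.~(\ref{range}). The estimate is
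conservative, since the larger scales carry more power and fill the space
between the wakes.

Our spectrum falls as $1/k$, whereas that of \cite{HIS} is flat inside the
horizon. At $k=1\,{\rm Mpc}^{-1}$ and $P=1$, the bound (\ref{lower}) also lies
about four orders of magnitude below their amplitude. We have not established
the origin of the difference. One possibility is that unconnected segments do
not conserve momentum at their ends, and point-like sources of momentum give a
$1/d$ field with a flat spectrum. Eq.~(\ref{seed}) does not rely on their
larger value.

\subsubsection{Superconducting strings}

For a current-carrying string Eq.~(\ref{sheet}) gives
\begin{equation}
|\cB|=8\pi GW\sqrt{\gamma_s^2\tilde\mu^2+\Pi^2/v_s^2}\,.
\end{equation}
The tension does not appear. The Newtonian attraction, proportional to
$\tilde\mu-T$, therefore does not enhance the inter-string field of slow
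strings, contrary to the estimates of \cite{KD,DD}. It does enhance the wake
field, through Eqs.~(\ref{u}) and (\ref{Bwake}).

A chiral current gives a different enhancement. It carries mass along the
string, and a slow string spends longer at each point. The field then grows as
$\Pi/v_s$, as long as the string crosses the scale of interest within a Hubble
time. If the current is electrically charged it also exerts direct forces on
the plasma, which we have not included.

\section{Conclusions}

We have calculated the magnetic field that cosmic strings leave in the gas
through Compton drag, to first order in $G\mu$. Eqs.~(\ref{Z}) and (\ref{BS})
express it as an integral over the history of the strings. No turbulence is
assumed, and the result is consistent with the vorticity theorem of
\cite{HCCM}.

On inter-string distances the field is set by the mass that the strings
transport. For a scaling network it meets both dynamo requirements over the
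whole superstring range, including the region favoured by pulsar timing. This
restores the main conclusion of \cite{DD} by a different mechanism and removes
its condition $P^\beta\geq10^{-2}$. It also lowers the required tension from
the $10^{-8}$ of \cite{BBWW} to below $10^{-12}$. Inside the wakes, the drift
of the radiation through unevenly ionised gas gives a field about $10^4$ times
stronger.

These results have limits. The wake field exceeds the amplitude of \cite{HIS}
only in layers too thin to seed a large-scale dynamo directly, and we have
computed it only for strings passing at $z\lesssim800$. The bound
(\ref{bounds}) presumes a very efficient dynamo. Finally, for
$G\mu\lesssim10^{-11}$ the inter-string field estimated here lies below the
$2\times10^{-29}$ Gauss that primordial perturbations generate at second order
\cite{FPP}. Superstrings of such low tension provide a sufficient seed, but
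our results do not make them the dominant one.

\end{document}
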